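\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\bI}{\mathbf I}
\newcommand{\bX}{\mathbf X}
\newcommand{\sd}{\mathbin{\triangle}}
\renewcommand{\setminus}{\backslash}
\newcommand{\cross}[5]{\big[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big]_{#5}}

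\title[The fundamental presentation of the foundation]{A short proof of the fundamental presentation of the foundation of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker, Lorscheid and Zhang proved that the foundation of any matroid can be recovered, as a colimit, from its embedded minors of types $U^2_4$, $U^2_5$, $U^3_5$, $C_5$, $C_5^\ast$, $U^2_4\oplus U^1_2$, $F_7$ and $F_7^\ast$, and that each of these types is needed. Earlier proofs rest on Tutte's homotopy theorem. We give a short proof from basis exchange, by gluing functions on bases along a pair of deleted elements. We also obtain a short proof of the corresponding result for $2$-connected matroids.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section*{Introduction}

The reader is assumed to know elementary matroid theory, as found in the first chapters of \cite{Oxley}. The little that we need about pastures is recalled in Section~\ref{sec:background}; for motivation, see \cite{BL-foundations}.

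The \emph{foundation} $F_M$ of a matroid $M$ was introduced by Baker and Lorscheid in \cite{BL-moduli}. Its morphisms to a pasture $P$ are the rescaling classes of $P$-representations of $M$. A presentation of $F_M$ by small minors is therefore a local-to-global principle, valid at once for linear representations, orientations and valuations.

\subsection*{The fundamental presentation}
Let $C_5$ and $C_5^\ast$ be the series and the parallel extension of $U^2_4$ by one element. A matroid is \emph{special} if its isomorphism type is in
\[
 \cC_0=\{U^2_4,\ U^2_5,\ U^3_5,\ C_5,\ C_5^\ast,\ U^2_4\oplus U^1_2,\ F_7,\ F_7^\ast\}.
\]
The special embedded minors of $M$ and the inclusions among them form the \emph{fundamental diagram} $\cE_M$, and their foundations form a diagram $F(\cE_M)$ of pastures. Our purpose is to reprove the following result of Baker, Lorscheid and Zhang \cite[Thm.~B]{BLZ}; see Theorem~\ref{thm:main} and Proposition~\ref{prop:minimal}.

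\begin{thmA}\label{thmA}
For every matroid $M$, the canonical morphism $\colim F(\cE_M)\to F_M$ is an isomorphism. Every list of isomorphism types that can replace $\cC_0$ in this statement contains $\cC_0$.
\end{thmA}

\subsection*{Earlier proofs}
In \cite{BLZ}, Theorem~\ref{thmA} is obtained by shortening, case by case, a longer list from \cite{BL-foundations}. That list comes from the generators of Wenzel \cite{Wenzel} and the relations of Gelfand, Rybnikov and Stone \cite{GRS} for the inner Tutte group, which depend on Tutte's path theorem and homotopy theorem \cite{Tutte}. Baker, Jin and Lorscheid \cite{BJL} recently gave a more direct derivation. It still requires both theorems of Tutte, together with a refined classification of his elementary cycles.

The proof below uses none of these results. Nor does it use Maurer's homotopy theorem for basis graphs, for which see \cite{Ding-Kim}.

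\subsection*{The gluing theorem}
The main step does not involve pastures. Call a function from a set of bases to an abelian group \emph{affine} if it has the form $B\mapsto t_0\prod_{e\in B}t_e$. We prove the following as Theorem~\ref{thm:gluing}.

\begin{thmA}\label{thmB}
Let $M$ be a connected matroid with at least $6$ elements, other than $F_7$ and $F_7^\ast$. Suppose that a function is given on the bases of each proper embedded minor of $M$, and that these functions are compatible up to affine factors. Then, up to affine factors, they are restrictions of one function on the bases of $M$.
\end{thmA}

Each $3$-term Pl\"ucker relation lives in a minor with four elements, so a function glued from representations is again a representation. This reduces the presentation to direct sums and to matroids with at most five elements, both of which are easy.

\subsection*{Sources of the method}
The strategy comes from Gerards' proof \cite{Gerards} of Tutte's characterization of regular matroids. From there we take the choice of two elements whose removal leaves a fundamental graph connected, and the use of pivots and of a shortest path. Combining representations of two single-element deletions is also a standard device for finding excluded minors; see \cite{Kahn-Seymour,GGK}. Normalizing along a bipartite graph goes back to Camion \cite{Camion} and Brylawski--Lucas \cite{Brylawski-Lucas}.

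These arguments work with matrices, whose determinants supply a value on every basis. Over a pasture there are no determinants. What we add is a way to do without them, namely Lemma~\ref{lem:squares} and Proposition~\ref{prop:pair}, and a count that isolates $F_7$ among all matroids, namely Lemma~\ref{lem:fano}.

\subsection*{Connected matroids}
The proof of Theorem~\ref{thmA} is complete by the end of Section~\ref{sec:presentation}. In Section~\ref{sec:connected}, we show in addition that $U^2_4\oplus U^1_2$ can be dropped for $2$-connected matroids. This is \cite[Thm.~D]{BLZ}, whose original proof uses the Cunningham--Edmonds decomposition.

\section{Background}\label{sec:background}

Throughout, $M$ is a matroid of rank $r$ on a set $E$ with $n$ elements, and $\cB_M$ is its set of bases. \emph{Connected} means $2$-connected. We abbreviate $\{a,b\}$ to $ab$ and $I\cup\{a,b\}$ to $Iab$, and we write $\sd$ for symmetric difference. Any two bases are joined by a sequence of single exchanges. We also use symmetric exchange in the following form:
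\begin{enumerate}
\item[(E)] If $Iab$ and $Icd$ are bases, where $|I|=r-2$ and $a,b,c,d$ are distinct, then $Iac$ and $Ibd$ are both bases, or $Iad$ and $Ibc$ are both bases.
\end{enumerate}

\subsection{Embedded minors}
An \emph{embedded minor} is a minor $N=M\setminus J/I$ together with the disjoint sets $I$ and $J$, where $I$ is independent and $J$ is coindependent. It is \emph{proper} if $I\cup J\neq\emptyset$. It is included in $N'=M\setminus J'/I'$, written $N\leq N'$, if $I'\subseteq I$ and $J'\subseteq J$. We always identify
\[
 \cB_N=\{B\in\cB_M\mid I\subseteq B\subseteq E-J\}.
\]
For a basis $B$ and $S\subseteq E$, let $M[B,S]$ be the embedded minor on $S$ obtained by contracting $B-S$ and deleting $E-(B\cup S)$. Its bases are the bases of $M$ that agree with $B$ outside $S$. Every embedded minor has this form.

\subsection{Fundamental graphs}
The \emph{fundamental graph} $G_B$ of a basis $B$ has vertex set $E$, and $pq$ is an edge if $B\sd pq$ is a basis. We call these bases the \emph{neighbors} of $B$. The graph is bipartite with sides $B$ and $E-B$, and it is also the fundamental graph of the basis $E-B$ of $M^\ast$. The fundamental graph of $B$ in $M[B,S]$ is the subgraph of $G_B$ induced on $S$.

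The matroid $M$ is connected if and only if $G_B$ is connected. Indeed, adjacent elements lie in a common circuit. Conversely, if $X$ is a component of $G_B$, then $B\cap X$ spans $X$ and $B-X$ spans $E-X$, so $X$ is a separator.

\begin{lemma}\label{lem:pivot}
If $p_1p_2p_3p_4p_5$ is an induced path in $G_B$ and $B'=B\sd p_2p_3$, then $p_4$ has degree at least $3$ in $G_{B'}$.
\end{lemma}

\begin{proof}
Apply (E) to the bases $B\sd p_1p_2$ and $B\sd p_3p_4$. As $B\sd p_1p_4$ is not a basis, $B\sd p_1p_2p_3p_4=B'\sd p_1p_4$ is one. In the same way, $B\sd p_2p_3p_4p_5=B'\sd p_4p_5$ is a basis. So is $B\sd p_3p_4=B'\sd p_2p_4$.
\end{proof}

\subsection{Representations and the foundation}\label{subsec:representations}
A \emph{pasture} $P=P^\times\cup\{0\}$ is an abelian group with an absorbing zero adjoined, equipped with an element $-1$ of square $1$ and a set $N_P$ of formal unordered sums $x+y+z$. This set is stable under multiplication by $P$, and $x+y+0\in N_P$ if and only if $y=-x$. Morphisms are multiplicative maps that preserve $0$, $1$ and these sets.

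A \emph{$P$-representation} of $M$ is an alternating function $\Delta\colon E^r\to P$ that is nonzero exactly on the ordered bases and satisfies the Pl\"ucker relations
\[
 \Delta(\bI ab)\Delta(\bI cd)-\Delta(\bI ac)\Delta(\bI bd)+\Delta(\bI ad)\Delta(\bI bc)\in N_P
\]
for $\bI\in E^{r-2}$ and $a,b,c,d\in E$. Bold letters denote tuples. A relation with a repeated element, or with no nonzero term, holds automatically. Every other relation is a Pl\"ucker relation of an embedded minor on four elements.

A representation $\Delta$ induces the representation $\bX\mapsto\Delta(\bI\bX)$ of $N=M\setminus J/I$. We fix a total order on $E$ and regard $\Delta$ as a function $\cB_M\to P^\times$ by evaluating it on increasing tuples. Through the formula above, we regard representations of $N$ as functions on the subset $\cB_N$ of $\cB_M$, so that inducing becomes restricting.

Two representations lie in the same \emph{rescaling class} if their quotient is affine. Let $\cX_M(P)$ be the set of rescaling classes. Over a field, these are the usual classes of projectively equivalent matrices. The foundation is characterized by a natural bijection
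\[
 \Hom(F_M,P)=\cX_M(P);
\]
see \cite[Cor.~7.28]{BL-moduli}. We take this as its definition. The morphism $F_N\to F_M$ attached to an embedded minor corresponds to restriction $\cX_M(P)\to\cX_N(P)$. Nothing else about foundations is used.

\section{Affine functions and cross ratios}

Let $\Gamma$ be a multiplicative abelian group, and let $f$ be a $\Gamma$-valued function on a set of bases of $M$. Recall that $f$ is \emph{affine} if $f(B)=t_0\prod_{e\in B}t_e$ for some $t_0\in\Gamma$ and $(t_e)\in\Gamma^E$. The same formula extends such a function to all of $\cB_M$.

\begin{df}
A \emph{square} consists of four bases $Iac$, $Iad$, $Ibc$, $Ibd$, its \emph{corners}, where $|I|=r-2$ and $a,b,c,d$ are distinct. The \emph{cross ratio} of $f$ at this square is
\[
 \cross abcdI(f)=\frac{f(Iac)\,f(Ibd)}{f(Iad)\,f(Ibc)}.
\]
\end{df}

All cross ratios of an affine function are $1$. To prove a converse, suppose that $f$ is defined on a basis $B$ and its neighbors. For an edge $pq$ of $G_B$ with $p\in B$, put
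\[
 w(p,q)=f(B\sd pq)/f(B)\qquad\text{and}\qquad w(q,p)=w(p,q)^{-1}.
\]
The \emph{weight} of a walk is the product of $w$ along it. If $f$ is affine, then $w(p,q)=t_q/t_p$, so all cycles have weight $1$. Conversely, suppose that all induced cycles have weight $1$. Splitting along chords shows that all cycles do. Hence $w(p,q)=t_q/t_p$ for suitable $t_e$, and $f$ agrees with an affine function on $B$ and its neighbors. Finally, if $B=Icd$, then
\begin{equation}\label{eq:4cycle}
 \text{a $4$-cycle $c,b,d,a$ of $G_B$ has weight }\cross abcdI(f).
\end{equation}

\begin{lemma}\label{lem:squares}
Let $A$ be a coindependent set with $|A|\leq2$, and let $\cB^A$ be the set of bases with at most one element in $A$. If $f\colon\cB^A\to\Gamma$ has cross ratio $1$ at every square in $\cB^A$, then $f$ is affine.
\end{lemma}

\begin{proof}
We use induction on $n$. Choose a basis $B$ disjoint from $A$. If $G_B$ is a cycle of length at least $6$, it has an edge $pq$ disjoint from $A$, and we replace $B$ by $B\sd pq$. By Lemma~\ref{lem:pivot}, we may thus assume that $G_B$ is not such a cycle.

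All neighbors of $B$ lie in $\cB^A$. An induced cycle of $G_B$ has length $4$ or has a vertex set $S\neq E$. Its weight is $1$, by \eqref{eq:4cycle} in the first case and by the inductive hypothesis for $M[B,S]$ and $A\cap S$ in the second. After dividing by an affine function, we may assume that $f=1$ on $B$ and its neighbors.

Any other basis in $\cB^A$ can be written as $B'=Iab$ with distinct $a,b\notin B\cup I$. Extend $I$ to a basis $Icd$ with $c,d\in B$. By (E), $B'$ and $Icd$ are opposite corners of a square. The three corners other than $B'$ lie in $\cB^A$ and have more elements in $B$ than $B'$ has. So $f(B')=1$ by induction on $|B'-B|$.
\end{proof}

The case $A=\emptyset$ gives the following fact, which is essentially due to Wenzel \cite{Wenzel}.

\begin{cor}\label{cor:unique}
A class in $\cX_M(P)$ is determined by its restrictions to the embedded minors of type $U^2_4$.
\end{cor}

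\begin{proof}
Let $\Delta$ and $\Delta'$ be representations with the same classes on these minors. Consider a square $Iac$, $Iad$, $Ibc$, $Ibd$. If $Iab$ and $Icd$ are bases, then the square lies in a minor of type $U^2_4$. Otherwise, the Pl\"ucker relation says $\Delta(\bI ac)\Delta(\bI bd)=\Delta(\bI ad)\Delta(\bI bc)$, and likewise for $\Delta'$. In both cases, $\Delta/\Delta'$ has cross ratio $1$. So it is affine by Lemma~\ref{lem:squares}.
\end{proof}

\section{The gluing theorem}

\begin{df}
A \emph{gluing datum} for $M$ consists of functions $f_N\colon\cB_N\to\Gamma$, one for each proper embedded minor $N$, such that $f_{N'}/f_N$ is affine on $\cB_N$ whenever $N\leq N'$. A \emph{solution} is a function $f\colon\cB_M\to\Gamma$ such that $f/f_N$ is affine on $\cB_N$ for every such $N$.
\end{df}

\begin{thm}\label{thm:gluing}
If $M$ is connected, $n\geq6$ and $M$ is not isomorphic to $F_7$ or $F_7^\ast$, then every gluing datum for $M$ has a solution.
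\end{thm}

The proof occupies this section. A \emph{deletion pair} is a coindependent $2$-set $ab$ such that $M\setminus ab$ is connected. We call it \emph{obstructed} if, for some basis $B$ disjoint from $ab$, the graph $G_B-ab$ is a path each of whose two ends is adjacent to both $a$ and $b$. The ends of such a path lie in $B$, so an obstructed pair can exist only if $n=2r+1$.

\subsection{Gluing along a deletion pair}

\begin{prop}\label{prop:pair}
If $n\geq6$ and $M$ has an unobstructed deletion pair $ab$, then every gluing datum for $M$ has a solution.
\end{prop}

\begin{proof}
Each square lies in a smallest embedded minor, which has four elements. Hence all $f_N$ that are defined on a given square have the same cross ratio there. We call this value \emph{prescribed}. By Lemma~\ref{lem:squares} with $A=\emptyset$, it suffices to find a function $f$ on $\cB_M$ with the prescribed cross ratios. We are free to multiply each $f_N$ by an affine function.

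\medskip\noindent\emph{Step 1: the low bases.}
Call a basis \emph{high} if it contains $ab$, and \emph{low} otherwise. After multiplying $f_{M\setminus a}$ by an affine function, we may assume that it agrees with $f_{M\setminus b}$ on $\cB_{M\setminus ab}$. Together, these two functions define $f$ on the low bases.

\medskip\noindent\emph{Step 2: squares of low bases have the prescribed cross ratios.}
This is clear for squares in $M\setminus a$ or $M\setminus b$. Any other square of low bases has the form $Iac$, $Iad$, $Ibc$, $Ibd$.

Suppose that $B=Icd$ is a basis. Let $Q$ be a shortest path from $c$ to $d$ in the connected graph $G_B-ab$. Since $Q$ is induced and $ab$ is unobstructed, the minor $N=M[B,Q\cup ab]$ is proper. Use $f/f_N$ to weight the fundamental graph of $B$ in $N$. This function is affine on $\cB_{N\setminus b}$ and on $\cB_{N\setminus a}$, so the paths $cad$ and $cbd$ both have the same weight as $Q$. By \eqref{eq:4cycle}, we get $\cross abcdI(f/f_N)=1$, as required.

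Suppose that $Icd$ is not a basis. Extend $Ic$ to a basis $Ice$ of $M\setminus ab$. As $c$ and $d$ are parallel in $M/I$, the set $Ide$ is a basis too. The minor $N=M[Ice,abcde]$ is proper, and the identity
\[
 \cross abcdI=\cross aecdI\cdot\cross ebcdI
\]
holds for both $f$ and $f_N$. The squares on the right lie in $M\setminus b$ and $M\setminus a$, where the cross ratios of $f$ and $f_N$ agree. So they agree on the left as well.

\medskip\noindent\emph{Step 3: the high bases.}
Let $\cN$ be the set of proper embedded minors whose ground set contains $ab$ as a coindependent set. For $N\in\cN$, Step~2 and Lemma~\ref{lem:squares} with $A=ab$ show that $f/f_N$ is affine on the low bases of $N$. So we may assume that $f_N=f$ on these bases.

Fix a high basis $Iab$. We claim that $f_N(Iab)$ is the same for all $N\in\cN$ with $Iab\in\cB_N$. For each basis $cd$ of the rank $2$ matroid $M\setminus ab/I$, put
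\[
 N_{cd}=M[Icd,abcd]\in\cN\qquad\text{and}\qquad v(cd)=f_{N_{cd}}(Iab).
\]
By (E), $Iab$ is a corner of a square in $N_{cd}$ whose other corners are low. If $N\in\cN$ has both $Iab$ and $Icd$ as bases, then $N_{cd}\leq N$, and the prescribed cross ratio of this square forces $f_N(Iab)=v(cd)$.

Taking $N=M[Icd,abcde]$, we find that $v(cd)=v(ce)$ for neighboring bases $cd$ and $ce$. Thus $v$ is constant. Moreover, every $N\in\cN$ with basis $Iab$ has a basis of the form $Icd$, because $ab$ is coindependent in $N$. This proves the claim. Define $f(Iab)$ to be the common value. Then $f=f_N$ on all of $\cB_N$ for every $N\in\cN$.

\medskip\noindent\emph{Step 4: the remaining squares.}
The connected matroid $M\setminus ab$ has no coloops; in particular, $n\geq r+3$. The corners of a square with a high corner cover only $r+2$ elements, among them $a$ and $b$. So the square lies in $M\setminus e$ for some $e\notin ab$. Since $e$ is not a coloop of $M\setminus ab$, we have $M\setminus e\in\cN$. By Step~3, the cross ratio of $f$ is the prescribed one.
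\end{proof}

\subsection{Obstructed pairs and the Fano matroid}

\begin{lemma}\label{lem:fano}
If $n\geq6$ and $M$ has an obstructed deletion pair $ab$, then $M\simeq F_7$ or $M^\ast$ has a deletion pair.
\end{lemma}

\begin{proof}
Write the path $G_B-ab$ as $v_1x_1v_2\dotsm x_{r-1}v_r$, where $B=\{v_1,\dots,v_r\}$ and $r\geq3$. Partition $E$ into the sets
\[
 C=\{v_1,x_1,\dots,x_{r-1},v_r\}\qquad\text{and}\qquad D=\{v_2,\dots,v_{r-1},a,b\}
\]
of sizes $r+1$ and $r$. Each $\{v_i,x_i,v_{i+1}\}$ is a circuit. Working along these circuits from the ends of the path, we see that any $r$ elements of $C$ span $B$. So $C$ is a spanning circuit.

For an element of $C$, the smallest subset of $B$ that spans it is $\{v_1\}$, $\{v_r\}$ or some $\{v_i,v_{i+1}\}$. For an element of $D$, this subset is $\{v_i\}$ with $1<i<r$, or it contains $\{v_1,v_r\}$. Hence no element of $D$ is a loop or is parallel to an element of $C$.

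If a pair $yz\subseteq C$ is a flat, then $M/yz$ is loopless and has the spanning circuit $C-yz$. So it is connected, and $yz$ is a deletion pair of $M^\ast$. We may therefore assume that every pair in $C$ spans a third element, necessarily in $D$.

Suppose that two different pairs $X,Y\subseteq C$ span the same $e\in D$. Then $X\cup Y$ is dependent, since otherwise $X\cap Y$ would span $e$. Thus $X\cup Y=C$, which means that $r=3$ and $Y=C-X$. This situation does occur, because $\binom{r+1}2>r$.

So there are six pairs in $C$ and three elements in $D$, each spanned by at most two pairs. Consequently, each pair spans exactly one element of $D$, and each element of $D$ is spanned by two complementary pairs. In other words, $M$ consists of a quadrangle $C$ and its three diagonal points. If these are collinear, then $M\simeq F_7$. If not, any two of them form a flat $yz$, and $M/yz\simeq U^1_5$ is connected.
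\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
Taking complements of bases preserves affine functions and identifies the embedded minors of $M$ with those of $M^\ast$. So we may pass freely to the dual.

There is a basis $B$ such that $G_B$ has a vertex of degree at least $3$. Indeed, a connected graph on $n\geq6$ vertices without such a vertex is a path or a cycle, and Lemma~\ref{lem:pivot} applies. Extend three edges at this vertex to a spanning tree. The tree has at least three leaves, so two leaves $a$ and $b$ lie on the same side. By duality, we may assume that $a,b\notin B$. Then $ab$ is a deletion pair.

If $ab$ is unobstructed, apply Proposition~\ref{prop:pair}. Otherwise $n=2r+1$, and $M^\ast$ has a deletion pair by Lemma~\ref{lem:fano}. That pair is unobstructed since $M^\ast$ has rank $r+1$, so Proposition~\ref{prop:pair} applies to $M^\ast$.
\end{proof}

\section{The fundamental presentation}\label{sec:presentation}

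\subsection{Direct sums, parallel pairs and series pairs}\label{subsec:sums}
We need two standard facts. First, representations $\Delta_1$ of $M_1$ and $\Delta_2$ of $M_2$ give a representation $\Delta_1\oplus\Delta_2$ of $M_1\oplus M_2$, whose value on an ordered basis $\bX_1\bX_2$ is $\Delta_1(\bX_1)\Delta_2(\bX_2)$. To check this, consider a Pl\"ucker relation with a nonzero term. Either $a,b,c,d$ lie in one summand, and the relation is a multiple of a relation there, or two lie in each summand, and there are exactly two nonzero terms, which cancel. The second fact is the following.

\begin{lemma}\label{lem:parallel}
Let $pq$ be an edge of $G_B$, and let $S\subseteq E-pq$ contain no vertex adjacent to $q$. Then $M[B,S]$ and $M[B\sd pq,S]$ are the same matroid on $S$, and every representation $\Delta$ of $M[B,Spq]$ induces the same class on both.
\end{lemma}

\begin{proof}
We may assume that $E=Spq$. Then $q$ is adjacent only to $p$, so $pq$ is a circuit or a cocircuit. Hence, for $X\subseteq S$, the set $Xp$ is a basis if and only if $Xq$ is. If $Is$ and $It$ are two such sets $X$, then $\Delta(\bI st)\Delta(\bI pq)=0$, and so
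\[
 \Delta(\bI sp)/\Delta(\bI sq)=\Delta(\bI tp)/\Delta(\bI tq).
\]
By basis exchange, $\Delta(\bX p)/\Delta(\bX q)$ is constant.
\end{proof}

\subsection{The presentation by special minors}

\begin{thm}\label{thm:main}
For every matroid $M$ and every pasture $P$, restriction is a bijection
\[
 \cX_M(P)\longrightarrow\lim_{N\in\cE_M}\cX_N(P).
\]
Equivalently, the canonical morphism $\colim F(\cE_M)\to F_M$ is an isomorphism.
\end{thm}

\begin{proof}
The two statements are equivalent by Yoneda's lemma. Injectivity follows from Corollary~\ref{cor:unique}. We prove surjectivity by induction on $n$.

Let $(x_N)_{N\in\cE_M}$ be a compatible family of classes. If $M$ is special, then $x_M$ is a preimage, so assume that it is not. By induction, each proper embedded minor $N$ has a unique class $x_N$ that restricts to the given classes on its special minors. By uniqueness, all these classes are compatible.

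\medskip\noindent\emph{Case 1: $M$ is connected and $n\geq6$.}
Representatives of the $x_N$ form a gluing datum with $\Gamma=P^\times$. By Theorem~\ref{thm:gluing}, it has a solution $\Delta$. The restriction of $\Delta$ to each proper embedded minor $N$ is a representation in the class $x_N$. This includes all minors on four elements, so $\Delta$ satisfies the Pl\"ucker relations. Its class is a preimage.

\medskip\noindent\emph{Case 2: $M$ is connected and $n\leq5$.}
One of $M$ and $M^\ast$ has rank at most $2$. It has at most three parallel classes, since it is none of $U^2_4$, $U^2_5$ and $C_5^\ast$. So $M$ is regular and $\cE_M$ is empty. The maximal minors of a totally unimodular matrix for $M$ give a representation over $P$.

\medskip\noindent\emph{Case 3: $M=M_1\oplus M_2$, with nonempty ground sets $E_1$ and $E_2$.}
Fix a basis $B_0$. Choose a representation $\Delta_i$ of $M_i$ in the class attached to $M[B_0,E_i]$, and let $\Delta=\Delta_1\oplus\Delta_2$. By Corollary~\ref{cor:unique}, applied to each special minor, it suffices to show that $\Delta$ induces $x_N$ on every $N=M[B,S]$ of type $U^2_4$.

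The set $S$ lies in one summand, say $S\subseteq E_1$. The assertion holds by construction if $B\cap E_2=B_0\cap E_2$. Now let $pq\subseteq E_2$ be an edge of $G_B$. Then $M[B,Spq]\simeq U^2_4\oplus U^1_2$ is special. Apply Lemma~\ref{lem:parallel} to the given class on this minor and to the restriction of $\Delta$. It shows that replacing $B$ by $B\sd pq$ changes neither $x_N$ nor the class induced by $\Delta$, both viewed as classes of the uniform matroid on $S$. A sequence of such exchanges takes $B\cap E_2$ to $B_0\cap E_2$, which finishes the proof.
\end{proof}

\subsection{Minimality}
The next argument is a counting version of the one in \cite{BLZ}. It completes the proof of Theorem~\ref{thmA}.

\begin{prop}\label{prop:minimal}
If Theorem~\ref{thm:main} holds with a list $\cC$ of isomorphism types in place of $\cC_0$, then $\cC_0\subseteq\cC$.
\end{prop}

\begin{proof}
Suppose that $M$ is special and that its type is not in $\cC$. Given a compatible family of classes on the proper embedded minors of $M$, there is a unique class of $M$ that agrees with it on the minors with type in $\cC$. This class agrees with the family on every proper embedded minor $N$, by the hypothesis applied to $N$. So $\cX_M(P)$ is in bijection with the set of such families.

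The proper special minors of $M$ all have type $U^2_4$; let $k$ be their number. Since $U^2_4$ has three classes over $\F_5$, Theorem~\ref{thm:main} shows that there are exactly $3^k$ families for $P=\F_5$. The actual numbers are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 M & U^2_4 & U^2_5,\ U^3_5 & C_5,\ C_5^\ast,\ U^2_4\oplus U^1_2 & F_7,\ F_7^\ast\\ \hline
 k & 0 & 5 & 2 & 0\\
 \#\cX_M(\F_5) & 3 & 6 & 3 & 0
\end{array}
\]
Up to duality, the nonzero entries of the last row count the ways to place one or two further points on the projective line over $\F_5$ once $0$, $1$ and $\infty$ are taken. The Fano matroid is not representable over $\F_5$. In no column is $\#\cX_M(\F_5)=3^k$, a contradiction.
\end{proof}

\section{The 2-connected fundamental presentation}\label{sec:connected}

Let $\cE^{(2)}_M$ be the diagram of connected special minors of $M$, that is, those not of type $U^2_4\oplus U^1_2$. As in \cite{BLZ}, where the idea is credited to Bowler, we replace each minor of this type by a chain of connected minors on six elements. We find the chain by following a shortest path.

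\begin{thm}[{\cite[Thm.~D]{BLZ}}]\label{thm:connected}
If $M$ is connected, then $\colim F(\cE^{(2)}_M)\to F_M$ is an isomorphism. Every list of connected matroids with this property contains the seven connected special types.
\end{thm}

\begin{proof}
The second claim follows from the proof of Proposition~\ref{prop:minimal}, restricted to connected minors. For the first, we show that a compatible family of classes on $\cE^{(2)}_M$ extends uniquely to $\cE_M$. If $M[B,S]\simeq U^2_4$, write $x(B,S)$ for its given class, viewed as a class of the uniform matroid on $S$.

A minor $M[B,Spq]$ of type $U^2_4\oplus U^1_2$ is comparable to no other members of $\cE_M$ than $M[B,S]$ and $M[B\sd pq,S]$. If their classes are equal, then the family extends to it by a direct sum, and the extension is unique by Corollary~\ref{cor:unique}. So it suffices to prove the following.

\medskip\noindent\emph{Claim.} Let $M[B,S]\simeq U^2_4$, and let $pq$ be an edge of $G_B-S$ with at most one end adjacent to $S$. Then $x(B,S)=x(B\sd pq,S)$.

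\medskip
We use induction on the distance $k$ from $S$ to $pq$ in $G_B$. Say it is attained at $p$, so that $q$ is not adjacent to $S$. If $k=1$, then $M[B,Spq]$ is connected and has six elements, so all its special minors are connected. By Theorem~\ref{thm:main}, it has a representation that induces both classes, and Lemma~\ref{lem:parallel} applies.

Let $k\geq2$ and $B'=B\sd pq$. Take a shortest path from $S$ to $p$. Let $z$ be its vertex before $p$, and let $W$ consist of $S$ and the inner vertices of the path. The vertex $q$ is on the same side as $z$ and has distance at least $k$ from $S$, so it is not adjacent to $W$. By Lemma~\ref{lem:parallel}, $G_B$ and $G_{B'}$ induce the same graph on $W$.

Since $B'\sd qe=B\sd pe$ for $e\in W$, the vertex $q$ is adjacent in $G_{B'}$ to $z$ but not to $S$. So the inductive hypothesis applies to the edge $zp$ of $G_B$ and to the edge $zq$ of $G_{B'}$. It gives
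\[
 x(B,S)=x(B\sd zp,S)=x(B'\sd zq,S)=x(B',S).\qedhere
\]
\end{proof}

\begin{rem}
We do not reprove the $3$-connected variant \cite[Thm.~E]{BLZ}, whose list is $U^2_4$, $U^2_5$, $U^3_5$, $W^3$, $Q_6$, $P_6$, $F_7$, $F_7^\ast$. With inclusions of embedded minors as the arrows, its statement needs an adjustment. Let $M=O_7$ be the $3$-connected matroid obtained from $M(K_4)$ by adding a point freely to a three-point line, and let $L$ be the resulting four-point line. For each of the three elements $t\notin L$, the minor $(M/t)|L$ has type $U^2_4$. The only larger matroid on the list with a four-element set of rank $2$ is $U^2_5$, and $M/t$ has just four parallel classes. So these three minors are isolated in the diagram. Its colimit therefore has at least $27$ morphisms to $\F_5$, whereas $\#\cX_M(\F_5)=3$.
\end{rem}

\end{document}
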